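# A local central limit theorem at critical moments in a stationary random environment of conductances on $\mathbb Z^d$

Claude

*Autonomous unpublished manuscript*

## Un théorème limite central local aux moments critiques en environnement aléatoire stationnaire de conductances sur $\mathbb Z^d$

**Abstract.** We consider the nearest-neighbour walk among stationary ergodic conductances with $c\in L^p$ and $1/c\in L^q$, where $p=q=1$ if $d\le2$ and $1/p+1/q<2/(d-1)$ if $d\ge3$. Throughout this range, the quenched local limit theorem holds at each fixed site and in mean square. It holds uniformly in space if and only if mean exit times from small balls are negligible on the diffusive scale. From this we determine all pairs $(p,q)$ that guarantee the uniform theorem. On the critical line $1/p+1/q=2/d$, the answer is positive in the plane unless $p=1$. It is negative for $d\ge3$, where we give a sharp integral test. For the planar variable speed walk, first moments suffice.

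**Résumé.** Sous les conditions de moments connues pour le principe d'invariance presque sûr, le théorème limite local vaut en tout site fixé et en moyenne quadratique. Sa version uniforme équivaut à une condition sur les temps de sortie, ce qui permet de traiter les exposants critiques en toute dimension.

*MSC:* 60J10; 60K37.

*Keywords:* random conductances; local central limit theorem; exit times; resolvent; rearrangements; ergodic theorems.

## 1. The model and the main results

A walk among random conductances can satisfy the central limit theorem and fail the local one, because traps that it rarely meets still affect individual transition probabilities. For a general ergodic environment, what is known depends on:

- the dimension;
- the exponents $p,q$ for which $c\in L^p$ and $1/c\in L^q$;
- the clock of the walk (discrete time, constant speed or variable speed).

The quenched invariance principle holds for $p=q=1$ when $d\le2$ [Bi]. For $d\ge3$ it holds when $1/p+1/q<2/(d-1)$, by Bella and Schäffner [BS1]. On $\mathbb Z$, Derrien [D] proved the local theorem for $p=q=1$.

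For $d\ge2$, Andres, Deuschel and Slowik [ADS] proved the local theorem for the constant speed walk when $1/p+1/q<2/d$, and gave counterexamples when $1/p+1/q>2/d$. General speed measures are treated in [AT]. For the variable speed walk, [BS2] requires $p>1$, $q>d/2$ and $1/p+1/q<2/(d-1)$. On-diagonal upper bounds through anchored Nash inequalities are obtained in [MO] and, under $1/p+1/q<2/d$, in [ACSY]. See [An] for a survey.

Derrien's theorem lies on the line $1/p+1/q=2/d$, which these higher-dimensional results leave undecided for the discrete time and constant speed walks. We decide it in every dimension. We also extend his fixed-site asymptotics beyond this line, to the whole range of [Bi] and [BS1].

We now describe the model. Let $(T^x)_{x\in\mathbb Z^d}$ be an ergodic measure-preserving action on a probability space $(\Omega,\mathcal F,\mu)$. Each nearest-neighbour edge carries a conductance $c(x,y)=c(y,x)\in(0,\infty)$, with $c(x+z,y+z)=c(x,y)\circ T^z$. Put
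$$\bar c(x)=\sum_{y\sim x}c(x,y),\qquad \nu(x)=\sum_{y\sim x}\frac1{c(x,y)},\qquad \bar m=\int\bar c(0)\,d\mu .$$
In a fixed environment, the walk $(S_n)$ steps from $x$ to $y$ with probability $c(x,y)/\bar c(x)$. Its heat kernel is
$$h_n(x)=\frac{\mathbb P_0[S_n=x]}{\bar c(x)}=\frac{\mathbb P_x[S_n=0]}{\bar c(0)} .$$
We write $x\equiv n$ if $x_1+\dots+x_d$ and $n$ have the same parity. Otherwise $h_n(x)=0$.

For $p,q\in[1,\infty]$, the condition $M(p,q)$ means that $\bar c(0)\in L^p(\mu)$ and $\nu(0)\in L^q(\mu)$. Our basic hypothesis is

**(H)** either $d\le2$ and $M(1,1)$ holds, or $d\ge3$ and $M(p,q)$ holds for some $p,q$ with $\frac1p+\frac1q<\frac2{d-1}$.

Let $\Sigma$ be the limiting covariance of the walk (Theorem 1.5 below). Let $k_t$ be the centred Gaussian density with covariance $t\Sigma$, and put $\gamma_t=2k_t/\bar m$.

**Theorem 1.1.** *Assume (H). For almost every environment and every $x\in\mathbb Z^d$,*
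$$\lim_{n\to\infty,\ n\equiv x}n^{d/2}h_n(x)=\gamma_1(0).$$
*Moreover, almost surely,*
$$\lim_{n\to\infty}n^{d/2}\sum_{x\equiv n}\big(h_n(x)-\gamma_n(x)\big)^2\,\bar c(x)=0 .$$

Let $|\cdot|$ be the sup norm and $B(x,r)=\{y\in\mathbb Z^d:|y-x|<r\}$. For a finite set $A$, put $\tau_A=\min\{n\ge0:S_n\notin A\}$ and $\Theta(A)=\max_y\mathbb E_y\tau_A$. Consider the following two properties of an environment:
$$\lim_{n\to\infty}\ n^{d/2}\sup_{x\equiv n}|h_n(x)-\gamma_n(x)|=0,\tag{U}$$
$$\lim_{\delta\to0}\ \limsup_{R\to\infty}\ R^{-2}\max_{|x|\le R}\Theta\big(B(x,\delta R)\big)=0.\tag{E}$$

**Theorem 1.2.** *Assume (H). For almost every environment, (U) and (E) are equivalent.*

This criterion gives the complete list of sufficient moment conditions.

**Theorem 1.3.** *Let $p,q\in[1,\infty]$. The condition $M(p,q)$ implies that (U) holds almost surely in each of the following cases:*

- $d=1$;
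- $d=2$, $\ \frac1p+\frac1q\le1$ *and* $p>1$;
- $d\ge3$ *and* $\frac1p+\frac1q<\frac2d$.

*In every other case, there is a stationary ergodic environment satisfying $M(p,q)$ and (H) for which (U) fails almost surely.*

For $d\ge3$ we can locate the threshold on the critical line. Given $p$ and $q$, call a random variable $Z\ge1$ an *envelope* if $\bar c(0)\le CZ^{1/p}$ and $\nu(0)\le CZ^{1/q}$ for a deterministic constant $C$. Set
$$I(Z)=\int_0^\infty\big(t\,\mu[Z>t]\big)^{2/d}\,\frac{dt}t .$$

**Theorem 1.4.** *Let $d\ge3$ and $\frac1p+\frac1q=\frac2d$.*

1. *If there is an envelope with $I(Z)<\infty$, then (U) holds almost surely.*
2. *Let $Y\ge1$ be any integrable random variable with $I(Y)=\infty$. There is a stationary ergodic environment with an envelope satisfying $\mu[Z>t]\le C\operatorname{Prob}[Y>t]$ for all $t$, for which (U) fails almost surely.*

*Remarks.*

- For $d=1$, Theorems 1.1 and 1.3 contain the non-degenerate case of [D, Théorème 1.1] and [D, Théorème 1.2], with convergence uniform over all of $\mathbb Z$. We do not consider the cases of [D] with an infinite first moment.
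- Theorem 1.1 applies to all the counterexamples in Theorems 1.3 and 1.4. In the plane, its hypotheses are exactly those of [D].
- By Hölder's inequality, $\int Z(\log Z)^\alpha d\mu<\infty$ implies $I(Z)<\infty$ when $\alpha>d/2-1$. The value $\alpha=d/2-1$ does not suffice for (U): take $\operatorname{Prob}[Y>t]=t^{-1}(\log t\,\log\log t)^{-d/2}$ for large $t$.
- The main estimate is $\sup_nh_n(x)\le C|x|^{-d}$, valid under (H) alone (Theorem 3.3). It shows that (U) is equivalent to uniform convergence on $|x|\le K\sqrt n$ for each $K$, which is the form used in [ADS] and [BS2].
- Deducing a local theorem from the central limit theorem and a continuity estimate is the scheme of [BH] and [CH], also followed in [D]. Combining elliptic regularity with exit times to obtain parabolic information goes back to [GT], under hypotheses that are uniform over all balls.

Besides classical facts, we use the next two theorems.

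**Theorem 1.5** (central limit theorem; [D, Théorème 1.4] for $d=1$, [Bi] for $d=2$, [BS1] for $d\ge3$). *Under (H), for almost every environment, $S_n/\sqrt n$ converges in law to a centred Gaussian vector with a deterministic non-degenerate covariance $\Sigma$. The same holds for the constant speed and variable speed walks, each with its own covariance.*

In [BS1] this is stated as an invariance principle in continuous time. The discrete statement follows because the constant speed walk is $(S_n)$ run with a Poisson clock of rate one.

A function $u$ is called *harmonic* where $Lu(x):=\sum_{y\sim x}c(x,y)(u(y)-u(x))$ vanishes.

**Theorem 1.6** (elliptic oscillation decay; [BS2, Theorem 2]). *Let $p=q=1$ if $d=2$, and $\frac1p+\frac1q<\frac2{d-1}$ if $d\ge3$. There is an increasing function $\vartheta:[1,\infty)\to(0,1)$ with the following property. For any positive conductances and any $u$ harmonic on $Q=\{y:|y-x|\le4n\}$,*
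$$\operatorname{osc}_{\{|y-x|\le n\}}u\le\vartheta(\Lambda)\operatorname{osc}_Qu .$$
*Here $\Lambda$ is the product of the normalized $\ell^p$ norm of $c$ and the normalized $\ell^q$ norm of $1/c$ over the edges of $Q$.*

*Further remarks and notation.*

- We write $B_R=B(0,R)$, $\tau_R=\tau_{B_R}$ and $\phi(A)=\sum_{x\in A}\phi(x)$. A *dyadic* number is one of $1,2,4,\dots$
- $P$ is the transition operator, so $L=\bar c\,(P-I)$ and $h_{n+1}=Ph_n$. We put $(f,g)=\sum fg\,\bar c$, $\ \|f\|^2=(f,f)$, $\ \mathcal E(f,g)=\sum_ec(e)\nabla f(e)\nabla g(e)$ and $\mathcal E(f)=\mathcal E(f,f)$. If $g$ has finite support, $\mathcal E(f,g)=-\sum gLf$.
- The function $G_Af(x)=\mathbb E_x\sum_{n<\tau_A}f(S_n)$ vanishes outside $A$ and solves $-Lu=f\bar c$ in $A$.
- For $0\le\phi\in L^1(\mu)$, write $\phi(x)=\phi\circ T^x$. The multiparameter ergodic theorem [Kr, Chapter 6], applied to dilates of rational boxes, gives almost surely, for every $\delta>0$,
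$$\max_{|x|\le R}\Big|\frac{\phi(B(x,\delta R))}{|B(x,\delta R)|}-\int\phi\,d\mu\Big|\longrightarrow0\qquad(R\to\infty).\tag{1.1}$$
In particular $\phi(B_R)\le CR^d$ for $R\ge1$. We use this for countably many $\phi$.
- Constants $C$ change from line to line. They may depend on the environment, except in Section 2 and in bounds on $\mu$-probabilities or $\mu$-integrals.

*Plan of the article.* Section 2 collects deterministic inequalities. Section 3 bounds the heat kernel, first away from the origin and then near it. Theorems 1.1 and 1.2 are proved in Section 4, and Theorems 1.3 and 1.4 in Section 5. Section 6 treats continuous time.

## 2. On the Poisson and heat equations associated with conductances

In this section the conductances are arbitrary positive numbers.

Let $v$ vanish outside a ball $B$ of radius $r\ge1$. Summing along lines and applying the Cauchy–Schwarz inequality gives
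$$\sum_x|v(x)|\le Cr\sum_e|\nabla v(e)|\le Cr\,\nu(B)^{1/2}\mathcal E(v)^{1/2}.\tag{2.1}$$

We need two forms of Caccioppoli's inequality.

**Lemma 2.1.** *Let $\eta\ge0$ have finite support, let $u$ be complex valued, and put*
$$D=\sum_{\{x,y\}}c(x,y)\frac{\eta(x)^2+\eta(y)^2}2|\nabla u|^2,\qquad W=\sum_{\{x,y\}}c(x,y)\Big|\frac{u(x)+u(y)}2\Big|^2(\nabla\eta)^2 .$$

1. *If $u\ge0$ and $Lu\ge0$ on the support of $\eta$, then $D\le4W$.*
2. *Suppose $Lu=zmu$ on the support of $\eta$, where $m$ is a positive function and $|\arg z|\le3\pi/4$. Then $|z|\sum\eta^2|u|^2m\le9W$.*

*Proof.* Summation by parts gives
$$-\sum\eta^2\bar u\,Lu=D+\sum_{\{x,y\}}c(x,y)\,\nabla u\ \frac{\bar u(x)+\bar u(y)}2\,\big(\eta(x)+\eta(y)\big)\nabla\eta .$$
The last sum has modulus at most $2\sqrt{DW}$. This proves 1.

For 2, put $X=\sum\eta^2|u|^2m$. Since $\cos(3\pi/8)>1/3$,
$$|z|X+D\le3\,|zX+D|\le6\sqrt{DW}\le D+9W.\qquad\bullet$$

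For $u\ge0$ of finite support, let $u^*(1)\ge u^*(2)\ge\cdots$ be its values in decreasing order. The next lemma is a discrete version of the level-set argument of Talenti [Ta] and Alvino–Trombetti [AlT].

**Lemma 2.2.** *Let $A$ be finite. Let $u\ge0$ vanish outside $A$ and satisfy $-Lu=F\ge0$ in $A$. For $k\ge0$ put $t_k=u^*(2^k)$ and $V_k=\{u>t_{k+1}\}$, so that $V_k\subset A$ and $|V_k|<2^{k+1}$. There are numbers $\rho_k\ge0$ such that*
$$t_k-t_{k+1}\le2^{-k(2-2/d)}F(V_k)\,\rho_k,\qquad\rho_k\le\nu(V_k),\qquad\sum_k\rho_k\le\nu(A).$$

*Proof.* Let $\Delta_k=t_k-t_{k+1}$ and $v_k=(u\wedge t_k-t_{k+1})_+$. The $v_k$ are nondecreasing functions of $u$, and their sum is $u$. Hence $\nabla v_k=a_k\nabla u$, where $a_k\ge0$, $\sum_ka_k\le1$, and $a_k(e)=0$ unless $e$ meets $V_k$. The numbers $\rho_k=\sum_ea_k(e)/c(e)$ satisfy the last two inequalities.

For $0\le t<\Delta_k$, the finite set $\{v_k>t\}$ has at least $2^k$ points. By the isoperimetric inequality, it has at least $2^{k(1-1/d)}$ boundary edges. Integrating in $t$ and using Cauchy–Schwarz,
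$$\Delta_k^2\,2^{k(2-2/d)}\le\Big(\sum_ea_k|\nabla u|\Big)^2\le\rho_k\,\mathcal E(u,v_k)=\rho_k\sum Fv_k\le\rho_k\Delta_kF(V_k).\qquad\bullet$$

To remove the parity constraint, set $f_n=h_n+h_{n+1}$. The two summands have disjoint supports, and
$$f_{n+1}=Pf_n,\qquad(P-I)f_n=h_{n+2}-h_n .$$
The following is essentially Derrien's energy estimate [D, Corollaire 2.4].

**Lemma 2.3.** *For $n\ge1$, $\ \mathcal E(f_n)\le\frac2n\|h_{\lfloor n/2\rfloor}\|^2$.*

*Proof.* We have $\mathcal E(f_n)=(f_n,h_n-h_{n+2})=\|h_n\|^2-\|h_{n+1}\|^2$. By the spectral theorem, $\|h_n\|^2=\int_{[0,1]}t^n\,d\sigma(t)$ for a positive measure $\sigma$. It remains to note that $t^{\lceil n/2\rceil}(1-t)\le2/n$ on $[0,1]$. $\bullet$

## 3. Upper bounds on the heat kernel

Throughout Sections 3 and 4 we assume (H) and fix an environment outside a null set. It has the following property.

**(O)** *For every $\varepsilon>0$ there is $\kappa\in(0,1)$ such that the following holds for each $\delta>0$ and all large $R$. If $|x|\le R$ and $H$ is harmonic on $B(x,\delta R)$ with $0\le H\le1$ there, then the oscillation of $H$ on $B(x,\kappa\delta R)$ is at most $\varepsilon$.*

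For $d\ge2$, iterate Theorem 1.6 a fixed number of times. By (1.1), for large $R$ the quantities $\Lambda$ involved are bounded by a constant independent of $\delta$ and $\kappa$. For $d=1$, $c\nabla H$ is constant. The ratio of the oscillations on the two balls is then a ratio of sums of resistances, and it tends to $\kappa$ by (1.1).

Write
$$[v]_R=\sup_{|x|\ge R}|v(x)|,\qquad A_R=\{x:3R/2\le|x|\le5R/2\}.$$
We start with a weak mean value inequality.

**Lemma 3.1.** *For every $\varepsilon>0$ there are $C_\varepsilon$ and $R_\varepsilon$ with the following property. If $v\ge0$ tends to $0$ at infinity and $Lv\ge0$ off the origin, then for all integers $R\ge R_\varepsilon$,*
$$[v]_{2R}\le\varepsilon[v]_R+C_\varepsilon R^{-d}v(A_R).$$

*Proof.* We may assume $[v]_R=1$. Put $\alpha=R^{-d}v(A_R)$. By the maximum principle, $[v]_{2R}=v(x)$ for some $x$ with $|x|=2R$.

Let $H$ be harmonic in $B=B(x,R/8)$ and equal to $v$ outside $B$. Then $v\le H\le1$ in $B$. Since $\mathcal E(H,H-v)=0$, the energy $\mathcal E(H-v)$ is at most the energy of $v$ on the edges meeting $B$.

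Apply Lemma 2.1(1) with a cutoff $\eta$ equal to $1$ on $B(x,R/6)$, vanishing outside $B(x,R/3)$, and satisfying $|\nabla\eta|\le6/R$. For an integer $K\ge1$ we have $v^2\bar c\le Kv+(\bar c-K)_+$ on $A_R$. So by (1.1), for $R$ large depending on $K$,
$$\mathcal E(H-v)\le CR^{-2}\sum_{A_R}v^2\bar c\le CR^{d-2}(K\alpha+\beta_K),\qquad\beta_K:=\frac1K+\int(\bar c(0)-K)_+\,d\mu .$$
Then (2.1) gives $\sum(H-v)\le CR^d(K\alpha+\beta_K)^{1/2}$.

Take $\kappa$ from (O) for $\varepsilon/2$, and average $H$ over $B(x,\kappa R/8)$. This gives
$$v(x)\le H(x)\le\frac\varepsilon2+C\kappa^{-d}\big(\alpha+(K\alpha+\beta_K)^{1/2}\big).$$
Since $\beta_K\to0$, we can choose $K$ and then $\alpha_0>0$ so that the right side is at most $\varepsilon$ whenever $\alpha\le\alpha_0$. If $\alpha>\alpha_0$, then $v(x)\le1\le\alpha/\alpha_0$. So $C_\varepsilon=1/\alpha_0$ works. $\bullet$

Define the killed kernel and its Green function by
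$$h_n^R(x)=\frac{\mathbb P_x[S_n=0,\ n<\tau_R]}{\bar c(0)},\qquad g_R=\sum_{n\ge0}h_n^R .$$
The function $g_R$ vanishes outside $B_R$ and satisfies $-Lg_R=\mathbf 1_{\{0\}}$ in $B_R$. In particular $Lg_R\ge0$ off the origin.

**Lemma 3.2.** *For dyadic $R$,*
$$[g_{2R}]_R\le CR^{2-d}\qquad\text{and}\qquad g_R\le C\sum_{r\le R,\ r\text{ dyadic}}r^{2-d}\,\mathbf 1_{B_r}.$$

*Proof.* Let $\Gamma(R)=[g_{2R}]_R$. The strong Markov property at $\tau_R$ gives
$$g_{2R}\le g_R+\Gamma(R)\mathbf 1_{B_{2R}}.\tag{3.1}$$
Since $g_1=h_0$, the second assertion follows from the first.

Put $v=g_{4R}$ and $a=\Gamma(R)+\Gamma(2R)$. By (3.1), $[v]_R\le a$. Also $\mathcal E(v\wedge a)\le\mathcal E(v,v\wedge a)\le a$. Hence (2.1) gives
$$v(A_R)\le\sum(v\wedge a)\le CR^{1+d/2}\sqrt a .$$
Lemma 3.1 with $\varepsilon=2^{-d-2}$ now yields, for large $R$,
$$\Gamma(2R)\le\varepsilon a+CR^{1-d/2}\sqrt a\le2\varepsilon a+CR^{2-d}.$$
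Thus $\Gamma(2R)\le2^{-d}\Gamma(R)+CR^{2-d}$, and $R^{d-2}\Gamma(R)$ is bounded. $\bullet$

The next estimate holds for all times and needs no control of exit times. The reason is that the modulus of the generating function of $h_n$ is subharmonic, so the elliptic Lemma 3.1 applies to it.

**Theorem 3.3.** *For all $n\ge0$ and $x\ne0$,*
$$h_n(x)\le C|x|^{-d},\qquad|h_{n+2}(x)-h_n(x)|\le C|x|^{-d-2}.$$

*Proof.* Let $0<\lambda\le1$, $\ 0<|\theta|\le\pi/2$, $\ w=e^{-\lambda-i\theta}$ and $U=\sum_nw^nh_n$. The constants below do not depend on $\lambda$ or $\theta$, and $R$ is dyadic.

Since $h_n\le1/\bar c(0)$, and $h_n(x)=0$ for $n<|x|$, the function $U$ tends to $0$ at infinity. Off the origin, $U=wPU$. Hence $|U|\le P|U|$ there, and Lemma 3.1 applies to $|U|$. Off the origin we also have $LU=z\bar c\,U$ with $z=1/w-1$. Here
$$|\operatorname{Im}z|\ge|\sin\theta|\ge2|\theta|/\pi,\qquad\operatorname{Re}z\ge\cos\theta-1\ge-|\sin\theta|,$$
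so $|\arg z|\le3\pi/4$.

We compare $[U]_R$ and $[U]_{2R}$ in both directions. First, the strong Markov property gives
$$U(x)=\sum_nw^nh_n^{2R}(x)+\mathbb E_x\big[w^{\tau_{2R}}U(S_{\tau_{2R}})\big].$$
By Lemma 3.2,
$$[U]_R\le CR^{2-d}+[U]_{2R}.\tag{3.2}$$

Second, for $R\ge4$, apply Lemma 2.1(2) with $\eta=(1-4\operatorname{dist}(\cdot,A_R)/R)_+$. It gives
$$|\theta|\sum_{A_R}|U|^2\bar c\le CR^{d-2}[U]_R^2 .$$
As $1/\bar c\le\nu$, the Cauchy–Schwarz inequality yields
$$R^{-d}\sum_{A_R}|U|\le C(|\theta|R^2)^{-1/2}[U]_R .$$
Insert this in Lemma 3.1 with $\varepsilon=2^{-d-5}$. We obtain a constant $K\ge2\max(R_\varepsilon,4)^2$ such that
$$[U]_{2R}\le2^{-d-4}[U]_R\qquad\text{whenever }|\theta|R^2\ge K.\tag{3.3}$$

Let $R_*$ be the least dyadic number with $|\theta|R_*^2\ge K$. Then $|\theta|R_*^2<4K$. Together, (3.2) and (3.3) give $[U]_{R_*}\le CR_*^{2-d}$. For $R\ge R_*$, iterating (3.3) gives
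$$[U]_R\le CR^{2-d}(R_*/R)^6 .$$
For $R\le R_*$, iterating (3.2) gives
$$[U]_R\le C\sum_{R\le r\le R_*,\ r\text{ dyadic}}r^{2-d}\le CR^{2-d}\,R_*/R .$$
In both cases,
$$[U]_R\le CR^{2-d}\,\psi(|\theta|R^2),\qquad\psi(s)=\min(s^{-1/2},s^{-3}).\tag{3.4}$$

Finally, for $x\equiv n$,
$$e^{-\lambda n}h_n(x)=\frac1\pi\int_{-\pi/2}^{\pi/2}e^{in\theta}U(x)\,d\theta .$$
Choose $R$ with $R\le|x|<2R$. Both $\psi(s)$ and $s\psi(s)$ are integrable on $(0,\infty)$, and $|e^{2i\theta}-1|\le2|\theta|$. Therefore
$$e^{-\lambda n}h_n(x)\le CR^{-d},\qquad|e^{-\lambda(n+2)}h_{n+2}(x)-e^{-\lambda n}h_n(x)|\le CR^{-d-2}.$$
Let $\lambda\to0$. $\bullet$

By Theorem 3.3 and the strong Markov property at $\tau_R$,
$$h_n\le h_n^R+CR^{-d}\quad\text{on }\mathbb Z^d.\tag{3.5}$$
It remains to control the paths that stay near the origin.

**Proposition 3.4.** *For dyadic $R\le\sqrt n$, $\ \|h_n^R\|^2=h_{2n}^R(0)\le CR\,n^{-(d+1)/2}$.*

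*Proof.* Reversibility gives $(h_i^R,h_j^R)=h_{i+j}^R(0)$. The norm $\|h_i^R\|$ is nonincreasing in $i$, because the killed transition operator is a contraction.

*The case $d\le3$.* Lemma 3.2 and the triangle inequality give $\|g_R\|\le CR^{2-d/2}$. Therefore
$$n^2h_{2n}^R(0)\le\sum_{j\ge0}(j+1)h_j^R(0)=\|g_R\|^2\le CR^{4-d},$$
which suffices.

*The case $d\ge4$.* We first bound the tail of $\tau_R$ under $\mathbb P_0$, for any dyadic $R$. Put $N=|B_R|$, $\ \ell=\lfloor d/2\rfloor$ and $\beta=\frac2{d(d-1)}$. By (H),
$$\frac1p+\frac1q-\frac2d<\beta,\qquad\ell\beta+\frac1p<\frac3{d-1}\le1,\qquad d\ell\beta<2.\tag{3.6}$$
Let $u_0=\mathbf 1_{B_R}$ and $u_{i+1}=G_{B_R}u_i$. We claim that
$$u_i^*(j)\le CR^{2i}(N/j)^{i\beta}\qquad(0\le i\le\ell,\ j\ge1).\tag{3.7}$$
This is clear for $i=0$. Suppose it holds for some $i\le\ell$. By Hölder's inequality and (3.6), for $V\subset B_r$ and $1\le r\le R$,
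$$\sum_Vu_i\bar c\le Cr^{d/p}R^{2i}N^{i\beta}|V|^{1-1/p-i\beta}.\tag{3.8}$$
Likewise $\nu(V)\le CN^{1/q}|V|^{1-1/q}$. Apply Lemma 2.2 to $u_{i+1}$, with $F=u_i\bar c$. For $2^k\le N$ it gives
$$t_k-t_{k+1}\le CR^{2i}\,2^{2k/d}(N/2^k)^{i\beta+1/p+1/q}\le CR^{2i+2}(N/2^k)^{(i+1)\beta}.$$
Since $t_k=0$ for $2^k>N$, summing over $k$ completes the induction.

Now combine Lemma 3.2 with (3.8) for $V=B_r$:
$$u_{\ell+1}(0)=(g_R,u_\ell)\le CR^{2\ell}\sum_{r\le R,\ r\text{ dyadic}}r^2(R/r)^{d\ell\beta}\le CR^{2\ell+2}.$$
On the other hand, $u_{\ell+1}(0)=\sum_j\binom{j+\ell}\ell\mathbb P_0[\tau_R>j]$. Hence
$$\mathbb P_0[\tau_R>n]\le C(R^2/n)^{\ell+1}.\tag{3.9}$$

Sort the loops of length $2n$ from $0$ that stay in $B_R$ by the dyadic $r<R$ for which $\tau_r\le2n<\tau_{2r}$. A loop and its reversal have the same probability, and at least one of them visits $\{|y|\ge r\}$ during $[n,2n]$. Apply the strong Markov property at the first such visit, and then Theorem 3.3:
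$$\mathbb P_0[S_{2n}=0,\ \tau_r\le2n<\tau_{2r}]\le2\,\mathbb P_0[\tau_{2r}>n]\sup_{j\ge0,\ |y|\ge r}\mathbb P_y[S_j=0]\le C(r^2/n)^{\ell+1}r^{-d}.$$
Since $2\ell+2-d\ge1$ and $R\le\sqrt n$, the sum over $r$ is at most $CRn^{-(d+1)/2}$. $\bullet$

**Corollary 3.5.** *For $n\ge1$ we have $\|f_n\|^2\le Cn^{-d/2}$ and $\mathcal E(f_n)\le Cn^{-d/2-1}$. Moreover,*
$$\lim_{K\to\infty}\limsup_{n\to\infty}\ n^{d/2}\big\|(f_n-Kn^{-d/2})_+\big\|^2=0.\tag{3.10}$$

*Proof.* For $0<\delta\le1$ and large $n$, take $R$ dyadic in $(\delta\sqrt n/2,\delta\sqrt n]$. With $\delta=1$, (3.5) and Proposition 3.4 give $\|h_n\|^2=h_{2n}(0)\le Cn^{-d/2}$. The energy bound then follows from Lemma 2.3.

If $K\ge C\delta^{-d}$, then $(h_n-Kn^{-d/2})_+\le h_n^R$ by (3.5), and $\|h_n^R\|^2\le C\delta n^{-d/2}$. The same applies to $h_{n+1}$, whose support is disjoint from that of $h_n$. This gives (3.10). $\bullet$

## 4. The local central limit theorems

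**Proof of Theorem 1.1.** For $\xi\in\mathbb R^d$ put
$$F_n(\xi)=n^{d/2}f_n(\lfloor\xi\sqrt n\rfloor),\qquad w_n(\xi)=\bar c(\lfloor\xi\sqrt n\rfloor).$$
Apply (1.1) to $\bar c$ and to the functions $(\bar c-K)_+$. It shows that the $w_n$ are locally uniformly integrable and converge weakly in $L^1_{\rm loc}$ to $\bar m$. Consequently,
$$\int\Phi_nw_n\,d\xi\to\bar m\int\Phi\,d\xi\tag{4.1}$$
whenever the $\Phi_n$ are uniformly bounded, are supported in a fixed compact set, and converge to $\Phi$ in measure.

Fix $a\ge1$ and let $B=B_{a\sqrt n}$. By Corollary 3.5,
$$\sum_Bf_n\le\nu(B)^{1/2}\|f_n\|\le C_a,\qquad\sqrt n\sum_{e\subset B}|\nabla f_n(e)|\le\sqrt n\,\nu(B)^{1/2}\mathcal E(f_n)^{1/2}\le C_a .$$
Thus $(F_n)$ is bounded in $BV$ on every cube, and so is relatively compact in $L^1_{\rm loc}(\mathbb R^d)$.

Let $F$ be the limit of a subsequence, and let $\varphi$ be continuous with compact support. Apply (4.1) to $(F_n\wedge K)\varphi$, and let $K\to\infty$ using (3.10). Along the subsequence, this gives $\int F_n\varphi w_n\to\bar m\int F\varphi$. But by Theorem 1.5,
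$$\int F_n\varphi w_n=\mathbb E_0\big[\varphi(S_n/\sqrt n)+\varphi(S_{n+1}/\sqrt n)\big]+o(1)\longrightarrow2\int\varphi k_1 .$$
Hence $F=\gamma_1$, and
$$F_n\to\gamma_1\quad\text{in }L^1_{\rm loc}(\mathbb R^d).\tag{4.2}$$

For $K>\gamma_1(0)$, (4.1) and (4.2) give
$$n^{d/2}\sum_{|x|<a\sqrt n}\big(f_n\wedge Kn^{-d/2}-\gamma_n\big)^2\bar c\longrightarrow0 .$$
The truncation is removed by (3.10). Both $f_n(x)$ and $\gamma_n(x)$ are at most $C|x|^{-d}$. Summing over dyadic shells, the sites with $|x|\ge a\sqrt n$ therefore contribute at most $Ca^{-d}$. Letting $a\to\infty$, we obtain
$$n^{d/2}\|f_n-\gamma_n\|^2\to0.\tag{4.3}$$
This contains the second assertion of the theorem.

Now fix $x$, and let $f_j^x$ be the analogue of $f_j$ for the walk started at $x$. By stationarity, (4.3) also holds almost surely for $f_j^x-\gamma_j(\cdot-x)$. If $n\equiv x$, write $n-1=i+j$ with $|i-j|\le1$. Reversibility gives
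$$(f_i,f_j^x)=h_{n-1}(x)+2h_n(x)+h_{n+1}(x)=2h_n(x).$$
By (4.3) and (1.1),
$$2n^{d/2}h_n(x)=n^{d/2}\big(\gamma_i,\gamma_j(\cdot-x)\big)+o(1)\longrightarrow\bar m\int\gamma_{1/2}^2=2\gamma_1(0).\qquad\bullet$$

**Proof of Theorem 1.2.** Property (U) is equivalent to $n^{d/2}\|f_n-\gamma_n\|_\infty\to0$. We shall use the optional stopping identity
$$f_n(x)=\mathbb E_x\big[f_{n-\sigma}(S_\sigma)\big],\qquad\sigma=\tau_A\wedge j,\quad j\le n.\tag{4.4}$$

*(E) implies (U) away from the origin.* Fix $a\in(0,1)$ and $\varepsilon>0$. Let $a\sqrt n\le|x|\le\sqrt n/a$, and let $B=B(x,\delta\sqrt n)$ with $\delta<a/4$. In $B$ we have
$$f_n=H-G_B(h_{n+2}-h_n),\qquad H(y)=\mathbb E_yf_n(S_{\tau_B}).$$
The function $H$ is harmonic in $B$. For large $n$, Theorem 3.3 gives
$$0\le H\le C_an^{-d/2},\qquad|f_n-H|\le C_an^{-d/2-1}\Theta(B)\qquad\text{in }B .$$
By (E), we can fix $\delta$ so that $\Theta(B)\le\varepsilon n$ for all large $n$, uniformly in $x$. By (O), the oscillation of $n^{d/2}f_n$ on $B(x,\kappa\delta\sqrt n)$ is then at most $C_a\varepsilon$.

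Taking also $\delta\le\varepsilon$, averaging over this ball and using (4.2), we get
$$n^{d/2}|f_n(x)-\gamma_n(x)|\le C_a\varepsilon+o(1)$$
uniformly in $x$. So the convergence is uniform on each such annulus. The bound $C|x|^{-d}$ handles distant sites, and hence
$$n^{d/2}\sup_{|x|\ge a\sqrt n}|f_n(x)-\gamma_n(x)|\to0\qquad\text{for every }a>0.\tag{4.5}$$

*(E) implies (U) near the origin.* Taking $x=0$ and a fixed small $\delta$ in (E) shows that
$$\Theta(B_R)\le CR^2\qquad(R\ge1).\tag{4.6}$$
Use (4.4) at time $2n$, with $j=n$ and $A=B_{\delta\sqrt n}$. By Theorem 3.3 and Markov's inequality, for large $n$,
$$\|f_{2n}\|_\infty\le C\delta^{-d}n^{-d/2}+C\delta^2\|f_n\|_\infty .$$
Choose $\delta$ with $C\delta^2\le2^{-d/2-1}$ and iterate. Since $\|f_n\|_\infty$ is nonincreasing, we obtain $\|f_n\|_\infty\le Cn^{-d/2}$.

Next take any $\delta<1/2$, and use (4.4) with $j=\lfloor\delta n\rfloor$ and $x\in A=B_{\delta\sqrt n}$. The event $\{\tau_A>j\}$ has probability at most $C\delta$. On its complement, (4.5) gives
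$$n^{d/2}f_{n-\sigma}(S_\sigma)=\gamma_1(0)+O(\delta)+o(1).$$
Hence $\limsup_nn^{d/2}\max_A|f_n-\gamma_n|\le C\delta$. Together with (4.5), this proves (U).

*(U) implies (E).* We first prove (4.6). By (U), there is $b>0$ such that $f_{R^2}\ge bR^{-d}$ on $B_R$ for all large integers $R$. For an integer $K\ge1$ and $x\in B_R$,
$$bR^{-d}\,\mathbb P_x[\tau_R>KR^2]\le f_{(K+1)R^2}(x)\le CK^{-d/2}R^{-d}.$$
For $K$ large, this probability is at most $1/2$ for every $x$. The Markov property then gives $\Theta(B_R)\le2KR^2$, and (4.6) follows.

Fix $a\in(0,1)$ and let $\delta<a/4$. If $|x|<aR$, then $\Theta(B(x,\delta R))\le Ca^2R^2$ by (4.6).

Suppose instead that $aR\le|x|\le R$. Choose $t\in(0,a^2]$ so small that $s\mapsto\gamma_s(\xi)$ is increasing on $(0,t]$ whenever $|\xi|\ge a/2$. Put $n=\lfloor tR^2\rfloor$. For $|y|\ge aR/2$ and large $R$ we have $f_0(y)=0$, so Theorem 3.3 gives $R^df_j(y)\le C_aj/R^2$. Thus there is $\eta\in(0,t)$ such that
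$$R^df_j(y)\le\min_{|\xi|\le1}\gamma_t(\xi)\qquad\text{for }j\le\eta R^2 .$$
For $\eta R^2<j\le n$, (U) gives, uniformly,
$$R^df_j(y)=\gamma_{j/R^2}(y/R)+o(1)\le\gamma_t(y/R)+o(1).$$
So for $\delta$ small and $R$ large, independently of $x$, every $y\in B(x,2\delta R)$ satisfies
$$\max_{j\le n}R^df_j(y)\le\tfrac43\gamma_t(x/R),\qquad R^df_n(y)\ge\tfrac23\gamma_t(x/R).$$
Apply (4.4) with $j=n$ and $A=B(x,\delta R)$, on which $f_0=0$. It gives $\mathbb P_y[\tau_A\le n]\ge1/2$ for all $y\in A$. Hence $\Theta(A)\le2n\le2a^2R^2$. Since $a$ is arbitrary, (E) holds. $\bullet$

## 5. The critical moment conditions

By Theorem 1.2, only exit times remain to be studied. Lemma 2.2, applied to $u=G_A1$ and $F=\bar c$, gives
$$\Theta(A)\le\sum_{k:\ 2^k\le|A|}2^{-k(2-2/d)}\,\bar c(V_k)\,\rho_k.\tag{5.1}$$

**Proposition 5.1.** *Let $d\ge2$, $\ \frac1p+\frac1q=\frac2d$ and $p>1$. If there is an envelope with $I(Z)<\infty$, then (H) holds, and (E) holds almost surely.*

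*Proof.* If $I(Z)<\infty$, then $t\mu[Z>t]$ is bounded, and so $Z$ is integrable. This gives $M(p,q)$, and hence (H).

Let $N_A(t)=|\{x\in A:Z(x)>t\}|$. We claim that
$$\Theta(A)\le C\int_0^\infty\big(tN_A(t)\big)^{2/d}\,\frac{dt}t.\tag{5.2}$$
For $d=2$ the integral equals $Z(A)$.

If $q=1$, then $d=2$ and $p=\infty$. In this case $\bar c(V_k)\le C2^k$, and (5.1) gives $\Theta(A)\le C\sum\rho_k\le C\nu(A)\le CZ(A)$.

Let $q>1$, and put $b_i=2^i(Z\mathbf 1_A)^*(2^i)$ for $2^i\le|A|$. Since $|V_k|<2^{k+1}$,
$$\bar c(V_k)\le C\sum_{i\le k}2^{i(1-1/p)}b_i^{1/p},\qquad\rho_k\le\nu(V_k)\le C\sum_{j\le k}2^{j(1-1/q)}b_j^{1/q}.$$
We have $(1-\frac1p)+(1-\frac1q)=2-\frac2d$ and $b_i^{1/p}b_j^{1/q}\le b_i^{2/d}+b_j^{2/d}$. Therefore
$$\Theta(A)\le C\sum_k\sum_{i,j\le k}2^{-(k-i)(1-1/p)-(k-j)(1-1/q)}\big(b_i^{2/d}+b_j^{2/d}\big)\le C\sum_ib_i^{2/d}.$$
Finally,
$$\sum_ib_i^{2/d}=\frac2d\int_0^\infty t^{2/d-1}\sum_{i:\ 2^i\le N_A(t)}2^{2i/d}\,dt ,$$
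and (5.2) follows.

For $d=2$, (5.2) and (1.1) show that the upper limit in (E) is at most $C\delta^2$.

For $d\ge3$, put $W_t=\sup_{R\ge1}R^{-d}N_{B_{2R}}(t)$. Wiener's maximal ergodic inequality [Kr, Chapter 6] gives $\mu[W_t>\lambda]\le C\mu[Z>t]/\lambda$. Since $2/d<1$, it follows that
$$\int W_t^{2/d}d\mu\le C\mu[Z>t]^{2/d}.$$
By Fubini's theorem, $\int_0^\infty(tW_t)^{2/d}\,dt/t$ is almost surely finite. By (5.2), for $\delta<1$ the upper limit in (E) is at most
$$C\int_0^\infty\big(t\min(C\delta^d,W_t)\big)^{2/d}\,\frac{dt}t .$$
This tends to $0$ with $\delta$, by dominated convergence. $\bullet$

We turn to counterexamples. Their building block is a heavy edge surrounded by light edges, a trap familiar from [BBHK] and [ADS]. For $d\ge3$ on the critical line, one such trap is too weak. We therefore fill many concentric shells with traps, so that the delays add up. The shells are placed along a hierarchy of randomly shifted lattices, a device also used in [BBT].

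**Proposition 5.2.** *Let $d\ge2$, $\ p,q\in[1,\infty]$ and $s=\frac1p+\frac1q$. Let $z_j\ge1$ $(j\ge1)$ satisfy $\sum_j4^{-j}z_j^s=\infty$. There is a stationary ergodic environment for which (E) fails almost surely, and which has an envelope satisfying*
$$\mu[Z>t]\le C\sum_{j:\ z_j>t}2^{-jd}\qquad(t\ge1).\tag{5.3}$$

*Proof.* Choose integers $J_0=1$ and $J_k\ge2J_{k-1}$ such that
$$\sum_{J_{k-1}<j\le J_k-4}4^{-j}z_j^s\ge1,$$
and put $R_k=2^{J_k}$.

Let $\Omega$ be the group of $d$-tuples of $2$-adic integers, with Haar measure and $T^x\omega=\omega+x$. This action is ergodic because $\mathbb Z^d$ is dense in $\Omega$. Let $\Lambda_k=\{x\in\mathbb Z^d:x+\omega\in R_k\Omega\}$, which is a uniformly shifted copy of $R_k\mathbb Z^d$. For $J_{k-1}<j\le J_k$, put
$$r_j=2^{-j}R_k,\qquad D_j=\{x:r_j\le\operatorname{dist}(x,\Lambda_k)<2r_j\}.$$
Then $\mu[0\in D_j]\le4^d2^{-jd}$, so almost surely each site lies in finitely many $D_j$.

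Let $\zeta(x)=z_j$ for the largest $j$ with $x\in D_j$, and $\zeta(x)=1$ if there is no such $j$. Define
$$c(x,x+e_i)=\begin{cases}\zeta(x)^{1/p}&\text{if }i=1\text{ and }x_1+\omega_1\text{ is even},\\ \zeta(x)^{-1/q}&\text{otherwise.}\end{cases}\tag{5.4}$$
Then $Z=\max_{|y|\le1}\zeta(y)$ is an envelope satisfying (5.3).

The probability that some $D_j$ with $J_k<j\le J_{k+1}$ meets $B_{2R_k}$ is at most
$$\big(4R_k/R_{k+1}+2\cdot2^{-J_k}\big)^d\le(6\cdot2^{-J_k})^d .$$
By the Borel–Cantelli lemma, almost surely, for all large $k$ no $D_j$ with $j>J_k$ meets $B_{2R_k}$. For such $k$, choose $x\in\Lambda_k$ with $|x|\le R_k/2$, and let $B=B(x,2^{-J_{k-1}}R_k)$. For $J_{k-1}<j\le J_k-4$, the shell $\{y:r_j\le|y-x|<2r_j\}$ lies in $B$, and $\zeta=z_j$ on it.

Before leaving $B$, the walk started at $x$ reaches a point $y$ with $|y-x|=3r_j/2$. It must then leave $B'=B(y,r_j/4)$. This ball and its neighbouring sites lie in the shell. Let $\chi:\mathbb Z\to\mathbb R$ have increments
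$$\chi(i+1)-\chi(i)=\begin{cases}z_j^{-s}&\text{if }i+\omega_1\text{ is even},\\1&\text{otherwise.}\end{cases}$$
The map $\Phi(v)=(\chi(v_1),v_2,\dots,v_d)$ is harmonic in $B'$. So $\Phi(S_n)$, stopped on leaving $B'$, is a martingale. Its steps have conditional mean square at most $2d\,z_j^{-s}$, and its displacement on exit has length at least $r_j/8$. Optional stopping gives
$$\mathbb E_y\tau_{B'}\ge\frac{r_j^2z_j^s}{128d}.$$

The shells are disjoint, so the times spent in them add. Hence
$$\mathbb E_x\tau_B\ge\frac{R_k^2}{128d}\sum_{J_{k-1}<j\le J_k-4}4^{-j}z_j^s\ge\frac{R_k^2}{128d}.$$
The radius of $B$ is $o(R_k)$, so (E) fails. $\bullet$

**Proof of Theorem 1.4.** Part 1 follows from Proposition 5.1 and Theorem 1.2.

For part 2, take $z_j=\inf\{t:\operatorname{Prob}[Y>t]\le2^{-jd}\}$. Then $z_j>t$ if and only if $2^{-jd}<\operatorname{Prob}[Y>t]$. Hence the right side of (5.3) is at most $C\operatorname{Prob}[Y>t]$, and
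$$\sum_{j\ge1}4^{-j}z_j^{2/d}=\frac2d\int_0^\infty t^{2/d-1}\sum_{j:\ z_j>t}4^{-j}\,dt\ge\frac{I(Y)}{2d}=\infty .$$
The environment of Proposition 5.2 has an integrable envelope, so it satisfies $M(p,q)$ and (H). By Theorem 1.2, (U) fails almost surely. $\bullet$

**Proof of Theorem 1.3.** Put $s=\frac1p+\frac1q$. In the positive cases (H) holds, and it suffices to check (E).

- *$d=1$.* Here (5.1) gives $\Theta(A)\le\bar c(A)\nu(A)$, and (E) follows from (1.1).
- *$d=2$, $s=1$, $p>1$.* Take $Z=1+\bar c(0)^p+\nu(0)^q$, omitting the middle term if $p=\infty$. Then $I(Z)=\int Z\,d\mu<\infty$, and Proposition 5.1 applies.
- *$d\ge2$, $s<2/d$.* Choose $p_1\in(1,p)$ and $q_1\in(1,q)$ with $\frac1{p_1}+\frac1{q_1}=\frac2d$. For these exponents, the envelope $Z=1+\bar c(0)^{p_1}+\nu(0)^{q_1}$ has a moment of order greater than $1$. So $I(Z)<\infty$, and Proposition 5.1 applies.

In the remaining cases, it suffices to find an environment satisfying $M(p,q)$ and (H) in which (E) fails almost surely.

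- *$d\ge3$, $s\ge2/d$.* Increase the exponents until $s=2/d$, and use Theorem 1.4(2).
- *$d=2$, $s>1$.* Use Proposition 5.2 with $z_j=4^j/j^2$. The envelope is integrable by (5.3).
- *$d=2$, $(p,q)=(1,\infty)$.* This case needs a different field, which we now construct.

Use (5.4) with a fair random parity $\omega_1$ and, independently of it, an i.i.d. field $\zeta\ge1$ with tail $1/(t\log^2t)$ for large $t$. The product of a mixing system and an ergodic system is ergodic, and $M(1,\infty)$ holds.

Since $\sum_{|x|\ge2}1/(|x|^2\log|x|)=\infty$, almost surely there are infinitely many sites $x$ with $x_1+\omega_1$ even and $\zeta(x)>|x|^2/\log|x|$. For such an $x$, the edge boundaries of the rectangles $x+[-2i,2i+1]\times[-i,i]$ are disjoint. The $i$-th boundary consists of $O(i+1)$ edges of conductance $1$.

Let $B=B(x,|x|^{1/2})$. By the Nash-Williams inequality [LP, Chapter 2], the effective resistance from $x$ to the complement of $B$ is at least $C^{-1}\log|x|$. The expected number of visits to $x$ before $\tau_B$ is $\bar c(x)$ times this resistance. Thus $\Theta(B)\ge C^{-1}|x|^2$, and (E) fails. $\bullet$

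## 6. The analogous chains in continuous time

Let $(X_t)$ have generator $m^{-1}L$, where $m=\bar c$ (constant speed) or $m=1$ (variable speed). Neither chain explodes under (H); see [An, Section 3.1].

In this section,
$$h_t(x)=\frac{\mathbb P_0[X_t=x]}{m(x)},\qquad\gamma_t=\frac{k_t}{\int m(0)\,d\mu},$$
where $k_t$ is formed with the limiting covariance of $X$. Norms are taken in $\ell^2(m)$. Properties (U) and (E) refer to this kernel and to the exit times of $X$, with no parity restriction.

**Theorem 6.1.** *Theorems 1.1 and 1.2 hold for both chains, with the weight $m$ in place of $\bar c$. Theorems 1.3 and 1.4 hold for the constant speed chain.*

*Proof.* Now $G_Af(x)=\mathbb E_x\int_0^{\tau_A}f(X_t)\,dt$ solves $-Lu=fm$ in $A$. The Green function $g_R=\int_0^\infty h_t^R\,dt$ is the same function as before. Lemmas 2.1, 2.2, 3.1 and 3.2 are therefore unchanged. The volume bounds we need follow from $m\le1+\bar c$ and $1/m\le1+\nu$. The other steps change as follows.

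*Theorem 3.3.* Take $U=\int_0^\infty e^{-zt}h_t\,dt$, with $z=\lambda+i\theta$, $\ 0<\lambda\le1$ and $\theta\ne0$. Off the origin, $LU=zmU$, that is,
$$\big(\bar c(x)+zm(x)\big)U(x)=\sum_{y\sim x}c(x,y)U(y).\tag{6.1}$$
Since $|\bar c+zm|\ge\bar c$, we have $L|U|\ge0$ there. The function $U$ tends to $0$ at infinity. Indeed, it is summable if $m=1$, and iterating (6.1) gives $|U(x)|\le(1+\lambda)^{-|x|}\|U\|_\infty$ if $m=\bar c$.

For $|\theta|\le1$, the proof of (3.4) is unchanged. For $|\theta|>1$, the inequality in (3.3) holds for all dyadic $R\ge R_0$, where $R_0\ge4$ is a fixed dyadic number with $R_0^2\ge K$. Together with (3.2), it gives $[U]_{R_0}\le C$, and then $[U]_1\le C$.

Apply (6.1) three times, starting from the finite set $\{|x|=R_0\}$. By the maximum principle, this gives $[U]_{R_0}\le C|\theta|^{-3}$. Iterating (3.3), we get $[U]_R\le C|\theta|^{-3}R^{-d-4}$. So (3.4) holds for all $\theta\ne0$ and $R\ge R_0$.

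Fourier inversion on $\mathbb R$, followed by $\lambda\to0$, yields
$$h_t(x)\le C|x|^{-d},\qquad|\partial_th_t(x)|\le C|x|^{-d-2}$$
for $|x|\ge R_0$. At the finitely many other nonzero sites, use $h_t\le1/m(0)$ and $\partial_th_t=m^{-1}Lh_t$.

*Proposition 3.4.* The two sums over time become
$$\|g_R\|^2=\int_0^\infty t\,h_t^R(0)\,dt,\qquad u_{\ell+1}(0)=\int_0^\infty\frac{t^\ell}{\ell!}\,\mathbb P_0[\tau_R>t]\,dt .$$
The decomposition of loops has one extra term, from the path that never leaves $0$. This term is exponentially small in $t$.

*Corollary 3.5 and Section 4.* Replace $f_n$ by $h_t$, and $h_{n+2}-h_n$ by $\partial_th_t$. Lemma 2.3 becomes the spectral inequality $\mathcal E(h_t)\le t^{-1}\|h_{t/2}\|^2$, as in [D, Section 5]. The fixed-site limit uses $h_t(x)=(h_{t/2},h^x_{t/2})$. The remaining steps are identical.

Finally, the constant speed chain has the same mean exit times as $(S_n)$, so Section 5 applies to it as written. $\bullet$

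For the variable speed chain, the bound on exit times involves only the resistances.

**Theorem 6.2.** *Let $m=1$.*

1. *If $d\le2$ and $M(1,1)$ holds, then almost surely*
$$\lim_{t\to\infty}\ t^{d/2}\sup_{x\in\mathbb Z^d}\big|\mathbb P_0[X_t=x]-k_t(x)\big|=0 .$$
2. *If $d\ge3$, the same holds under (H) and the Lorentz condition $\int_0^\infty\mu[\nu(0)>t]^{2/d}\,dt<\infty$.*
3. *If $d\ge3$, the conclusion fails almost surely for some stationary ergodic environment satisfying $M(\infty,d/2)$.*

*Proof.* By Theorem 6.1, it suffices to decide (E). Lemma 2.2 with $F=1$ gives (5.1) with $|V_k|$ in place of $\bar c(V_k)$.

For $d=1$ this yields $\Theta(A)\le|A|\,\nu(A)$, and for $d=2$ it yields $\Theta(A)\le2\nu(A)$. In both cases (1.1) gives (E).

For $d\ge3$, the proof of (E) in Proposition 5.1 applies with the exponents $(\infty,d/2)$ and $Z=(1+\nu(0))^{d/2}$. Indeed,
$$I(Z)=\frac d2\int_0^\infty\mu[1+\nu(0)>t]^{2/d}\,dt<\infty .$$

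For part 3, take the environment of Theorem 1.4(2) with $(p,q)=(\infty,d/2)$. Its conductances are at most $1$, so every mean holding time is at least $1/(2d)$. The failure of (E) for $(S_n)$ therefore implies its failure for $X$. $\bullet$

*Remarks.*

- Parts 1 and 2 contain the local limit theorem of [BS2], since $q>d/2$ implies the Lorentz condition.
- In the plane, the exponents in part 1 cannot both be lowered. With moments of order less than one, even the quenched invariance principle can fail [BBT].
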